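# Strict inequalities for face and cycle percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study face and cycle percolation in the Vietoris–Rips complex of a Poisson process in $\mathbb R^D$, $D\ge2$. We prove that the critical intensities interlace strictly: $\lambda^{\rm cycle}_{d-1}<\lambda^{\rm face}_d<\lambda^{\rm cycle}_d$ for every $d\ge2$. The second inequality was conjectured by Hirsch and Valesin. We also show that the diameter of cycles has exponential tails beyond the face threshold, and we determine all ranges for which $*$-percolation starts strictly before face percolation. The main tool is an enhancement criterion for local connectivity rules on simplices.

## 1 Introduction

A random graph percolates when it has an infinite component. For a random simplicial complex there are several competing definitions, and a basic question is whether they describe different phase transitions.

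Hirsch and Valesin [HV] studied two of them for the Poisson Vietoris–Rips complex. *Face percolation* asks for an infinite chain of $d$-simplices glued along faces, and is a geometric form of clique percolation [BR]. *Cycle percolation* asks for an infinite face-connected family without boundary, like the plaquette surfaces of [GHK]. They proved that the face transition is sharp and that $\lambda_d^{\rm face}\le\lambda_d^{\rm cycle}\le\lambda_{d+1}^{\rm face}$. They conjectured that the first inequality is strict for $2\le d<D$.

Since then, Pabst [P] has extended sharpness and the weak ordering of the face thresholds to random connection models. Kanazawa, Bobrowski and Skraba [KBS] have compared face, core, cycle and tube percolation of plaquettes, where the face and cycle thresholds are again related by a weak inequality. We know of no earlier proof that either of the two inequalities of [HV] is strict.

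Our first result, Theorem 1, proves the conjecture and shows that the other inequality is strict too. Theorem 2 adds that large cycles remain exponentially unlikely at intensities where faces already percolate. Theorem 3 concerns $*$-percolation, in which simplices within distance $r_0$ are joined. In [HV] this was shown to lower the threshold when $r_0>2$, and the same was expected for all $r_0>0$. We confirm this for $d\ge2$. For $d=1$ it is false, and we find the exact range.

These results follow from a general criterion, Theorem 4, which we prove by the enhancement method of Aizenman and Grimmett [AG]. That method requires one to reroute two nearly touching clusters without joining them. This step is delicate even on lattices [BBR]. In the continuum it has been carried out by explicit geometric constructions [FPR, HV]. Distinct face clusters, however, can share vertices and be intertwined over long distances.

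We therefore do not try to separate arbitrary clusters. We show that, apart from an event of superpolynomially small relative probability, both clusters run into densely filled cubes on the boundary of a common box, and there the rerouting is easy. The exceptional event is absorbed using polynomial lower bounds on critical connection probabilities. The use of such lower bounds to compare pivotality on two scales is borrowed from [DGRS]. The reflection argument that gives them appears in [C], and the ghost field is that of [AB]. The search for a good scale is in the spirit of Kesten's arm separation [K].

Section 2 contains the definitions and statements. Section 3 derives Theorems 1 and 3 from Theorem 4, which is proved in Section 4. Section 5 proves Theorem 2.

## 2 Model and main results

Fix $D\ge2$ and let $X$ be a Poisson process of intensity $\lambda$ in $\mathbb R^D$. A *$d$-simplex* of a locally finite set $Y$ is a set of $d+1$ points of $Y$ at mutual Euclidean distances at most $1$. We write $\mathscr S_d(Y)$ for the collection of these. For $d\le D$, taking convex hulls recovers the setting of [HV], but we also allow $d>D$. A simplex *meets* a set if it has a vertex there.

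The *faces* of a $d$-simplex are its subsets of size $d$. Two $d$-simplices are *adjacent* if they have a face in common. A *$d$-cycle* is a family of $d$-simplices in which every face occurs an even number of times. We define three critical intensities, each as the infimum of those $\lambda$ for which the following has positive probability.

- $\lambda_d^{\rm face}$: the adjacency graph on $\mathscr S_d(X)$ has an infinite component.
- $\lambda_d^{\rm cycle}$: $\mathscr S_d(X)$ contains an infinite $d$-cycle that is *face connected*, that is, connected under adjacency.
- $\lambda^*_{d,r_0}$: there is an infinite component when $d$-simplices are joined whenever their convex hulls are within distance $r_0$.

**Theorem 1 (Strict interlacing).** *For all $D\ge2$ and $d\ge2$,*
$$\lambda_{d-1}^{\rm cycle}<\lambda_d^{\rm face}<\lambda_d^{\rm cycle}.$$

Together with the equality for $d=1$ in [HV, Theorem 2], this gives
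$$\lambda_1^{\rm face}=\lambda_1^{\rm cycle}<\lambda_2^{\rm face}<\lambda_2^{\rm cycle}<\lambda_3^{\rm face}<\lambda_3^{\rm cycle}<\cdots.$$

Let $\psi_{d,r}(\lambda)$ be the probability that some face-connected $d$-cycle in $\mathscr S_d(X)$, finite or infinite, has one vertex in the ball $B_1(o)$ and another outside $B_r(o)$.

**Theorem 2 (Decay beyond the face threshold).** *For all $D\ge2$ and $d\ge2$ there is $\lambda'>\lambda_d^{\rm face}$ such that $\limsup_{r\to\infty}r^{-1}\log\psi_{d,r}(\lambda)<0$ for all $\lambda\le\lambda'$.*

**Theorem 3 ($*$-percolation).** *Put $r_D=\sqrt3/2$ if $D=2$, and $r_D=1/\sqrt2$ if $D\ge3$.*

*(a) If $d\ge2$, then $\lambda^*_{d,r_0}<\lambda_d^{\rm face}$ for every $r_0\ge0$.*

*(b) We have $\lambda^*_{1,r_0}<\lambda_1^{\rm face}$ if $r_0>r_D$, and $\lambda^*_{1,r_0}=\lambda_1^{\rm face}$ if $0\le r_0\le r_D$.*

We now state the general criterion. Fix $d\ge1$. A *rule* $\mathsf G$ assigns measurably to each locally finite $Y$ a graph $\mathsf G(Y)$ on $\mathscr S_d(Y)$, whose edges we call *links*. We require four properties.

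- **(R1)** $\mathsf G$ commutes with isometries, and $\mathsf G(Y)\subseteq\mathsf G(Y')$ if $Y\subseteq Y'$.
- **(R2)** There is $\rho\ge1$ such that each link of $\mathsf G(Y)$ is a link of $\mathsf G(Y_0)$ for some $Y_0\subseteq Y$ of diameter at most $\rho$. We call $Y_0$ a *witness* of the link.
- **(R3)** Two $d$-simplices whose union is a $(d+1)$-simplex are linked.
- **(R4)** Let $Y\subseteq Y'$, and call the elements of $\mathscr S_d(Y')\setminus\mathscr S_d(Y)$ new. Suppose each new simplex lies in a $(d+1)$-simplex of $Y'$. Then each link of $\mathsf G(Y')$ that is not in $\mathsf G(Y)$ has an endpoint that is new or is linked to a new simplex.

A rule is *intrinsic* if $\sigma\cup\tau$ is a witness for every link $\{\sigma,\tau\}$. In that case (R4) is automatic. We write $\lambda_c(\mathsf G)$ for the critical intensity for an infinite component of $\mathsf G(X)$.

Let $\mathsf G^-\subseteq\mathsf G^+$ be rules satisfying (R2) with the same $\rho$. A finite set $W\subseteq[-10\rho,10\rho]^D$ is a *bottleneck* if

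- **(B1)** $\mathsf G^+(W)$ connects a simplex meeting $B_\rho(-8\rho e_1)$ to a simplex meeting $B_\rho(8\rho e_1)$;
- **(B2)** $\mathsf G^-(W)$ connects no simplex meeting $\{y_1\le-\rho\}$ to a simplex meeting $\{y_1\ge\rho\}$.

It is *stable* if it remains a bottleneck under all sufficiently small displacements of its points.

**Theorem 4 (Enhancement criterion).** *If $\mathsf G^+$ is intrinsic and a stable bottleneck exists, then $0<\lambda_c(\mathsf G^+)<\lambda_c(\mathsf G^-)<\infty$.*

We do not address sharpness at $\lambda_d^{\rm cycle}$ itself, nor strictness of the further bound in [HV] that compares $\lambda_{D-1}^{\rm cycle}$ with vacant percolation.

## 3 Three bottlenecks: proof of Theorems 1 and 3

Adjacency of $d$-simplices is an intrinsic rule, which we denote by $\mathsf F_d$. Thus $\lambda_c(\mathsf F_d)=\lambda_d^{\rm face}$.

*Proof of Theorem 1, $\lambda_d^{\rm face}<\lambda_d^{\rm cycle}$.* Call $\sigma\in\mathscr S_d(Y)$ *covered* if each of its faces lies in another element of $\mathscr S_d(Y)$. Let $\mathsf C_d$ link two simplices if they are adjacent and both covered. Every simplex of a cycle is covered, so $\lambda_c(\mathsf C_d)\le\lambda_d^{\rm cycle}$.

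We check that $\mathsf C_d$ is a rule. Properties (R1) and (R3) are clear. For (R2), add to $\sigma\cup\tau$ one covering point for each face of $\sigma$ and of $\tau$. All these points are within distance $1$ of $\sigma\cap\tau$, so $\rho=3$ works. For (R4), consider a link that appears between two old simplices. One of them, say $\sigma$, is covered in $Y'$ but not in $Y$, so it is adjacent to a new simplex. The latter lies in a $(d+1)$-simplex and is therefore covered, hence linked to $\sigma$.

Choose $t\in(\frac1{d+1},\frac1d)$ and let $W=\{ite_1:i\in\mathbb Z,\ |it|\le27\}$. The $d$-simplices of $W$, and of its small perturbations, are the sets of $d+1$ consecutive points. They form a path in $\mathsf F_d(W)$. Since $d\ge2$, each has a face containing both its extreme vertices, and this face lies in no other simplex. So $\mathsf C_d(W)$ has no links, and $W$ is a stable bottleneck. Theorem 4 gives
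$$\lambda_d^{\rm face}<\lambda_c(\mathsf C_d)\le\lambda_d^{\rm cycle}.\tag{1}$$
∎

*Proof of Theorem 1, $\lambda_{d-1}^{\rm cycle}<\lambda_d^{\rm face}$.* Let $\mathsf O_d$ link two $d$-simplices if they share at least $d-1$ vertices. This is an intrinsic rule with $\rho=2$, and it contains $\mathsf F_d$.

For $|i|\le24$, place a clump of points within distance $1/10$ of $\frac34ie_1$. Give clump $0$ exactly $d-1$ points and every other clump $d+1$ points. Two points are within distance $1$ exactly when their clumps are equal or consecutive. Each $d$-simplex therefore uses a negative clump or a positive clump, but not both. The simplices of each kind form a face-connected family. Simplices of different kinds share at most $d-1$ vertices, and this value is attained. We have a stable bottleneck, so
$$\lambda_c(\mathsf O_d)<\lambda_d^{\rm face}.\tag{2}$$

It remains to build a $(d-1)$-cycle from an infinite component of $\mathsf O_d(X)$. We adapt the boundary construction of [HV]. The component contains a geodesic ray $\sigma_0,\sigma_1,\dots$, for which $|\sigma_i\cap\sigma_j|<d-1$ whenever $|i-j|\ge2$. Let $\mathcal M$ be the set of $(d-1)$-simplices that are faces of exactly one $\sigma_i$. It is the locally finite sum modulo $2$ of the boundaries of the $\sigma_i$, hence a cycle. Each $\sigma_i$ contributes at least $d-1\ge1$ faces to $\mathcal M$, and these are mutually adjacent.

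Now take $\tau\subseteq\sigma_i\cap\sigma_{i+1}$ with $|\tau|=d-1$. No other $\sigma_j$ contains $\tau$. Of the two faces of $\sigma_i$ containing $\tau$, at most one lies in $\sigma_{i+1}$, so at least one belongs to $\mathcal M$. The same holds with $i$ and $i+1$ exchanged, and the two resulting elements of $\mathcal M$ are adjacent through $\tau$. Thus $\mathcal M$ is infinite and face connected, which gives $\lambda_{d-1}^{\rm cycle}\le\lambda_c(\mathsf O_d)$. ∎

*Proof of Theorem 3.* Simplices linked in $\mathsf O_d$ share a vertex, so (a) follows from (2).

For the strict inequality in (b) we may assume $r_D<r_0<1$. Joining edges within distance $r_0$ is then an intrinsic rule with $\rho=3$. Fix $t\in(r_D,r_0)$ and $b<1/2$. Let $P=\{te_1\}$ if $D=2$, and $P=\{te_1\pm be_3\}$ if $D\ge3$. Put
$$W_-=\{\pm be_2\}\cup\{-\tfrac i2e_1:1\le i\le50\},\qquad W_+=P\cup\{(t+\tfrac i2)e_1:1\le i\le50\}.$$
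Each of $W_\pm$ is connected by edges of length less than $1$. For $b$ close to $1/2$, all distances between $W_-$ and $W_+$ exceed $1$, because $t>r_D$. Yet the segment $[-be_2,be_2]$ is at distance $t<r_0$ from an edge of $W_+$. So $W_-\cup W_+$ is a stable bottleneck, and Theorem 4 applies.

Now let $r_0\le r_D$. Consider two edges at distance at most $r_0$, with closest points $p$ and $q$. Choose independent random endpoints $U,V$ of the two edges, with means $p,q$. Then
$$\mathbb E|U-V|^2=|p-q|^2+\mathbb E|U-p|^2+\mathbb E|V-q|^2,$$
and each of the last two terms is at most $1/4$. For $D\ge3$ the sum is at most $1$. For $D=2$, either the segments intersect or one of $p,q$ can be taken to be an endpoint, and again the sum is at most $1$. Some pair of endpoints is therefore within distance $1$, so the two edges lie in the same component of $\mathsf F_1(X)$. The two models thus have the same components. ∎

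## 4 The enhancement criterion: proof of Theorem 4

We shrink space by the factor $\rho$. Witnesses now have diameter at most $1$, and (B1) and (B2) hold with $1$ in place of $\rho$. Two points are *neighbours* if their Euclidean distance is at most $1/\rho$. All other distances refer to the maximum norm $\|\cdot\|$. Points of $\mathbb Z^D$ are *sites*, $Q_r(x)=x+[-r,r]^D$, and "simplex" means $d$-simplex. The centres of these cubes are sites and their radii are integers.

Positive constants $c,C$ depend only on $D$, $d$, the rules and the bottleneck. Constants $c_R,C_R$ may also depend on $R$. We use the Harris inequality and Russo's formula for Poisson processes [LP, Chapters 19–20].

Divide each unit lattice cube into congruent cubic *cells* of Euclidean diameter at most $1/(\rho(d+1))$. We ignore the null event that a Poisson point lies on the boundary of a cell. A set $Y$ *fills* a union of cells if it has at least $d+2$ points in each of them.

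**Lemma 5 (Filling).** *(a) If $Y$ fills a connected union of cells, then all simplices of $Y$ contained in one of these cells lie in a single component of $\mathsf G^-(Y)$.*

*(b) If $Y$ fills $Q_{r+1}(x)$, then all simplices meeting $Q_r(x)$ lie in a single component of $\mathsf G^-(Y)$.*

*Proof.* By (R3), the simplices within any set of mutual neighbours are connected, since we can exchange one vertex at a time. The points in two touching cells are mutual neighbours, which gives (a). The barycentre of a simplex $\sigma$ is within Euclidean distance $d/(\rho(d+1))$ of each vertex. Hence all points in a cell containing the barycentre are neighbours of all vertices of $\sigma$, and (b) follows from (a). ∎

Both critical intensities are finite by Lemma 5(a) and comparison with site percolation of filled cells. They are positive by comparison with the Gilbert graph of range $1$. Put $\lambda_0=\lambda_c(\mathsf G^-)$. From now on, $\lambda\in[\lambda_0/2,2\lambda_0]$.

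We interpolate between the rules on the torus $\mathbb R^D/n\mathbb Z^D$, where for large $n$ they are defined through witnesses. Independently of $X$ and of each other, sites are *marked* with probability $s\in[\frac14,\frac34]$ and are *ghosts* with probability $h\in(0,1)$. Write $\xi$ for the marks. The graph $\mathsf G^\xi(Y)$ consists of $\mathsf G^-(Y)$ and those links $\{\sigma,\tau\}$ of $\mathsf G^+(Y)$ with $\sigma\cup\tau\subseteq Q_1(z)$ for some marked $z$. It is increasing in $Y$ and $\xi$. It satisfies (R2)–(R4), the last because $\mathsf G^+$ is intrinsic.

A *red seed* is a simplex meeting $Q_1(o)$. A *blue seed* is a simplex meeting $Q_1(z)$ for some ghost $z$. A simplex is *red* or *blue* if $\mathsf G^\xi(X)$ connects it to a seed of that colour. Let $A$ be the event that some simplex has both colours, and let $M=M(\lambda,s)=\mathbb P(A)$. If $V$ is the set of sites $z$ such that a red simplex meets $Q_1(z)$, then
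$$M=\mathbb E\big[1-(1-h)^{|V|}\big].\tag{3}$$

**Proposition 6 (Differential inequality).** *There are $\delta,C,n_0>0$ such that*
$$\partial_\lambda M\le C(\partial_sM+M)$$
*whenever $|\lambda-\lambda_0|\le\delta$, $s\in[\frac14,\frac34]$, $h\in(0,1)$ and $n\ge n_0$.*

*Proof of Theorem 4.* Choose $0<\varepsilon\le\delta$ with $4\varepsilon C\le1$. Along the segment $t\mapsto(\lambda_0+\varepsilon-2\varepsilon t,\frac14+\frac t2)$, $t\in[0,1]$, the derivative of $M$ is at least $-M/2$. Hence $M(\lambda_0+\varepsilon,\frac14)\le2M(\lambda_0-\varepsilon,\frac34)$. Define $V^\pm$ like $V$, using $\mathsf G^\pm$. Since $V^-\subseteq V\subseteq V^+$, equation (3) gives
$$\mathbb E_{\lambda_0+\varepsilon}\big[1-(1-h)^{|V^-|}\big]\le2\,\mathbb E_{\lambda_0-\varepsilon}\big[1-(1-h)^{|V^+|}\big].$$
Each event $\{|V^\pm|=k\}$ is determined by $X$ in a bounded region. Letting $n\to\infty$, we obtain the same inequality in $\mathbb R^D$. Letting $h\to0$ then gives
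$$0<\mathbb P_{\lambda_0+\varepsilon}(|V^-|=\infty)\le2\,\mathbb P_{\lambda_0-\varepsilon}(|V^+|=\infty).$$
Therefore $\lambda_c(\mathsf G^+)\le\lambda_0-\varepsilon$. ∎

Let $\mathcal R$ consist of $o$ and the vertices of red simplices. Let $\mathcal B$ consist of the ghosts and the vertices of blue simplices. We record a locality property.

**(L)** Whether $\mathcal R$ intersects $Q_{r+3}(x)$ does not depend on $X\cap Q_r(x)$. The same holds for $\mathcal B$.

This is trivial if $Q_{r+3}(x)$ contains $o$, respectively a ghost. Otherwise the seeds avoid $Q_{r+1}(x)$. A path from a seed, stopped when it first meets $Q_{r+3}(x)$, then has all its witnesses outside $Q_r(x)$.

Define the contact events and their total probability by
$$\mathrm{Con}_r(x)=A^c\cap\{\mathcal R\text{ and }\mathcal B\text{ both intersect }Q_r(x)\},\qquad I_r=\sum_x\mathbb P(\mathrm{Con}_r(x)).$$
Proposition 6 follows from two estimates. Both hold uniformly in $s$, $h$ and $n\ge10R$.

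**Lemma 7 (Polynomial growth).** *For every $R\ge2$ there is $\delta_R>0$ such that $I_R\le CR^{5D^2}I_7$ whenever $|\lambda-\lambda_0|\le\delta_R$.*

**Lemma 8 (Separation).** *There is a sequence $\eta_R$, decaying faster than every power of $R$, such that for all large $R$,*
$$I_7\le C_R(\partial_sM+M)+\eta_RI_{R+3}.$$

*Proof of Proposition 6.* Suppose that $A$ fails for $X$ but holds for $X\cup\{y\}$, where $y\in Q_1(x)$. In $X\cup\{y\}$, some simplex of both colours meets $Q_2(x)$. By (L), $\mathrm{Con}_4(x)$ holds for $X$. Russo's formula thus gives $\partial_\lambda M\le I_7$. Fix $R$ so large that $\eta_RC(R+3)^{5D^2}\le1/2$. For $\lambda$ near $\lambda_0$, the two lemmas give $I_7\le2C_R(\partial_sM+M)$. ∎

*Proof of Lemma 7.* **Step 1: connections at criticality.** This step takes place in $\mathbb R^D$. For $m\ge2$, let $\pi_m(\lambda)$ be the probability of the *arm event* that $\mathsf G^-(X)$ connects a simplex meeting $Q_1(o)$ to a simplex not contained in $Q_m(o)$. This event depends only on $X\cap Q_{m+1}(o)$.

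Call $z\in\mathbb Z^D$ open if the translate of the arm event by some site of $Q_m(mz)$ occurs. This site percolation has a range of dependence bounded uniformly in $m$, and it percolates (with diagonal steps allowed) if $\mathsf G^-(X)$ does. Path counting gives $(2m+1)^D\pi_m(\lambda)\ge c$ for all $\lambda>\lambda_0$. By continuity the same holds at $\lambda_0$.

For sites $u,v$ and a set $U\supseteq Q_2(u)\cup Q_2(v)$, write "$u\Leftrightarrow v$ in $U$" if $X$ fills both cubes and $\mathsf G^-(X\cap U)$ connects a simplex meeting $Q_1(u)$ to one meeting $Q_1(v)$. These events are increasing, and the relation is transitive by Lemma 5(b).

By a union bound and Harris' inequality, some site $w$ with $\|w\|=m$ satisfies
$$\mathbb P_{\lambda_0}\big(o\Leftrightarrow w\text{ in }Q_{m+2}(o)\big)\ge cm^{-2D}.$$
By symmetry we may take $w_i=m$ for any prescribed $i$. Reflecting in $\{y_i=m\}$ and using Harris' inequality again, we get
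$$\mathbb P_{\lambda_0}\big(o\Leftrightarrow2me_i\text{ in }Q_{m+2}(o)\cup Q_{m+2}(2me_i)\big)\ge cm^{-4D}.$$
Adjacent sites are related as soon as their two cubes are filled. Any sites $u,v\in Q_R(x)$ are joined within $Q_R(x)$ by at most $D$ steps $\pm2me_i$ with $2\le m\le R$, and at most $3D$ unit steps. Hence
$$\mathbb P_\lambda\big(u\Leftrightarrow v\text{ in }Q_{3R}(x)\big)\ge cR^{-4D^2}\tag{4}$$
at $\lambda=\lambda_0$. After halving $c$, continuity extends (4) to an interval $|\lambda-\lambda_0|\le\delta_R$.

**Step 2: bringing blue close to red.** We return to the torus. Let $\Delta_z=z+[-\frac12,\frac12)^D$, and let $\omega_z$ record $X\cap\Delta_z$ together with the mark and ghost status of $z$. Let $\mathcal S$ be the set of sites within distance $3$ of $\mathcal R$. For deterministic $S$, the event $A^c\cap\{\mathcal S=S\}$ depends only on $(\omega_z)_{z\in S}$. Indeed, on this event these variables determine the red seeds, all links at red simplices, and all ghosts near them.

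Condition on such variables, for a set $S$ containing a site $v\in Q_R(x)$. Fix a site $u\in Q_R(x)$, and let $H_u$ be the increasing event that $\mathcal B$ intersects $Q_1(u)$. We claim that, conditionally,
$$\mathbb P(H_u)\le CR^{4D^2}\,\mathbb P\big(\mathrm{Con}_7(y)\text{ for some site }y\in Q_{3R}(x)\big).\tag{5}$$

If $u$ is within distance $4$ of $S$, then $H_u$ implies $\mathrm{Con}_7(u)$. Otherwise, let $H'_u$ be the following event: $X$ fills $Q_2(u)$, and $\mathsf G^-\big(X\cap Q_{3R}(x)\setminus\bigcup_{z\in S}\Delta_z\big)$ connects a simplex meeting $Q_1(u)$ to one with a vertex within distance $2$ of $S$. This event is increasing and independent of the conditioning. It contains the event in (4), as one sees by stopping the path when it first comes within distance $2$ of $S$.

On $H_u\cap H'_u$, all simplices meeting $Q_1(u)$ are blue by Lemma 5(b). (If $Q_1(u)$ contains a ghost, the filling provides a blue seed.) So a blue vertex in $Q_{3R}(x)$ lies within distance $5$ of $\mathcal R$. Harris' inequality now gives (5).

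Sum (5) over $u$, average over the conditioning, and sum over $x$. This yields $I_R\le CR^{4D^2+2D}I_7$. ∎

We prepare the proof of Lemma 8. Fix a site $x$ with $\|x\|>R+3$ and abbreviate $\Lambda_r=Q_r(x)$. Let $\mathcal F_r$ be generated by the marks, the ghosts and $X\setminus\Lambda_r$. Let $O$ be the event that $\Lambda_{R+3}$ contains no ghost and intersects both $\mathcal R$ and $\mathcal B$. By (L), $O\in\mathcal F_R$. On $O$, all seeds avoid $\Lambda_{R+1}$.

Let $100\le r\le R-100$ and $\chi\in\{{\rm red},{\rm blue}\}$. Define $S_r^\chi$ to be the set of sites $z\in\partial\Lambda_r$ such that $Q_1(z)$ is met by a simplex that has colour $\chi$ *in the configuration $X\setminus\Lambda_r$*. Put
$$m_r=\min\big(|S_r^{\rm red}|,|S_r^{\rm blue}|\big).$$
A site $z\in S_r^\chi$ is a *port* of colour $\chi$ if $X$ fills $Q_{50}(z)$. Let $E_r^\chi$ be the increasing event that such a port exists, and let $E_r=E_r^{\rm red}\cap E_r^{\rm blue}$.

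Finally, given $K\ge1$, let $\mathrm{Sp}_r$ be the event that $|X\cap Q_{51}(z)|\le K$ for all sites $z\in\partial\Lambda_r$. Set
$$F_r(m)=\big(\mathrm{Sp}_r\cap\{m_r\ge m\}\big)\setminus E_r .$$
This event belongs to $\mathcal F_{r-100}$. The next two lemmas say that a pair of ports allows us to insert the bottleneck, and that ports are hard to avoid.

**Lemma 9 (Rerouting).** *We have*
$$\mathbb P(O\cap A^c\cap E_r)\le C_R\sum_{y\in\Lambda_R}\mathbb P(\text{the mark at $y$ is pivotal for }A).$$

**Lemma 10 (Occurrence of ports).** *On $O$, for all $m\ge1$,*
$$\mathbb P(F_r(m)\mid\mathcal F_{r+100})\le\exp(-e^{-CK}m).$$

We first show how they imply Lemma 8.

*Proof of Lemma 8.* **Step 1: contacts near the origin or a ghost.** If $\|x\|\le R+3$, then $\mathrm{Con}_7(x)$ implies that $\mathcal B$ intersects $Q_{R+10}(o)$. The latter event, together with the filling of $Q_{R+11}(o)$, implies $A$. By Harris' inequality, these sites contribute at most $C_RM$ to $I_7$.

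For the other sites, $\mathrm{Con}_7(x)$ implies that $V$ intersects $Q_7(x)$ and contains no ghost. The set $V$ is independent of the ghosts. So the contacts with a ghost in $Q_{R+3}(x)$ contribute at most
$$C_R\,\mathbb E\big[h|V|(1-h)^{|V|}\big]\le C_RM,$$
by (3). It remains to estimate $\mathbb P(O\cap\mathrm{Con}_7(x))$ for $\|x\|>R+3$.

**Step 2: the cost of stopping a cluster.** Let $N_r\in\mathcal F_r$ be the event that $A$ fails for $X\setminus\Lambda_r$. We claim that
$$\mathbb P(A^c\mid\mathcal F_r)\ge e^{-Cm_r}\qquad\text{on }O\cap N_r.\tag{6}$$
Choose $\chi$ with $|S_r^\chi|=m_r$. Consider a simplex of colour $\chi$ in $X\setminus\Lambda_r$. Any point of $\Lambda_r$ in a witness of a link at this simplex lies in $Q_2(z)$ for some $z\in S_r^\chi$. With conditional probability at least $e^{-Cm_r}$, these cubes contain no point of $X\cap\Lambda_r$. In that case the simplices of colour $\chi$ are the same in $X$ as in $X\setminus\Lambda_r$, so $A$ fails.

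**Step 3: many radii.** Put
$$K=\big\lceil\log R/\sqrt{\log\log R}\,\big\rceil,\qquad L=\lfloor R^{3/4}\rfloor,\qquad r_j=R-200j\quad(1\le j\le R/400).$$
On $O\cap\mathrm{Con}_7(x)$ we have $m_{r_j}\ge1$ for all $j$, as one sees by stopping a path of each colour when it first meets $\Lambda_{r_j+1}$. We split this event into three cases.

*(i) Some $E_{r_j}$ occurs.* By Lemma 9 and Russo's formula, this case contributes at most $C_R\,\partial_sM$ after summation over $x$.

*(ii) Some $\mathrm{Sp}_{r_j}$ fails.* This is an increasing event, independent of $\mathcal F_R$. Its probability is at most $\eta'_R=CR^DC^K/K!$, which decays faster than every power of $R$. By Harris' inequality given $\mathcal F_R$, this case has probability at most $\eta_R'\,\mathbb P(O\cap A^c)$.

*(iii) Neither of the above.* The sequence $\lfloor\log_2\min_{i\le j}m_{r_i}\rfloor$ is nonincreasing in $j$ and takes at most $C\log R$ values. For large $R$, it therefore takes some value $t\ge0$ on more than $L$ consecutive indices. Let $j$ be the first index with this value. Then $m_{r_j}<2^{t+1}$, and $F_{r_i}(2^t)$ occurs for $j<i\le j+L$.

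Apply Lemma 10 successively to these $L$ radii, and then apply (6) at $r_j$. The probability of case (iii) is at most
$$\sum_{j,t}e^{-2^tLe^{-CK}}\,\mathbb P\big(O\cap N_{r_j}\cap\{m_{r_j}<2^{t+1}\}\big)\le\sum_{j,t}e^{-2^t(Le^{-CK}-2C)}\,\mathbb P(O\cap A^c).$$
Since $Le^{-CK}=R^{3/4-o(1)}$, this is at most $e^{-\sqrt R}\,\mathbb P(O\cap A^c)$ for large $R$.

Finally, $O\cap A^c\subseteq\mathrm{Con}_{R+3}(x)$. Summing over $x$ proves the lemma with $\eta_R=\eta'_R+e^{-\sqrt R}$. ∎

*Proof of Lemma 9.* By a union bound, we may fix a red port $z$ and a blue port $z'$. By Lemma 5(b), all simplices meeting $Q_{49}(z)$ are red and all those meeting $Q_{49}(z')$ are blue. As $A$ fails, $\|z-z'\|\ge40$.

Use coordinates centred at $x$. By (R1) we may permute and reflect the axes so that $z_1'-z_1\ge40$. Put $g=(z_1+20)e_1$, so that $Q_{11}(g)\subseteq\Lambda_{r-9}$. Define
$$U_-=\big(\Lambda_{r-4}\cap\{y_1\le g_1-6\}\big)\cup Q_8(z),\qquad U_+=\big(\Lambda_{r-4}\cap\{y_1\ge g_1+6\}\big)\cup Q_8(z').$$
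Each of $U_\pm$ is a union of two intersecting boxes, avoids the slab $\{|y_1-g_1|<6\}$, and contains $Q_2(g\pm8e_1)$.

Replace $X\cap\Lambda_r$ by an independent copy $X'$. The resulting process $\tilde X$ has the law of $X$. By stability, with probability at least $c_R$ we have $X'=W\cup Z$, where $W-g$ is a bottleneck and $Z\subseteq U_-\cup U_+$ fills $(U_-\cup U_+)\cap\Lambda_r$. We claim that in this case, for $\tilde X$, the event $A$ holds if all sites of $Q_{11}(g)$ are marked and fails if none is. These marks do not affect $\mathsf G^\xi(X\setminus\Lambda_r)$, whose links we call *exterior*.

Suppose that all these sites are marked. Every link of $\mathsf G^+(W)$ lies in $Q_1(y)$ for some site $y\in Q_{11}(g)$, so it is present. Moreover, $\tilde X$ fills $U_\pm$, because $X$ fills their parts outside $\Lambda_r$. By Lemma 5 and (B1), the simplices meeting $Q_1(z)$ are connected to those meeting $Q_1(z')$. Since $z\in S_r^{\rm red}$ and $z'\in S_r^{\rm blue}$, the event $A$ holds.

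Suppose that none is marked, and that some path joins a red seed to a blue seed. Consider its maximal runs of non-exterior links. An end simplex of such a run lies outside $\Lambda_r$ and within distance $1$ of a point of $X'$. It is therefore contained in $Q_9(z)$ or in $Q_9(z')$, and was accordingly red or blue in the original configuration.

Exterior links preserve the original colours, and originally no simplex had both. So some run ends in $Q_9(z')$, and the first such run starts in $Q_9(z)$. Take a shortest piece of this run leading from a simplex meeting $\{y_1\le g_1-1\}$ to one meeting $\{y_1\ge g_1+1\}$. Each link of the piece has an endpoint inside $\{|y_1-g_1|<1\}$, so its witness avoids $U_-\cup U_+$. The witness contains a point of $X'$, which must belong to $W$. It therefore lies in $Q_{11}(g)\subseteq\Lambda_r$, and so is a subset of $W$. With no marks in $Q_{11}(g)$, the piece is a path in $\mathsf G^-(W)$. This contradicts (B2) and proves the claim.

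Now switch on the marks in $Q_{11}(g)$ one at a time. For some assignment of these marks, one of them is pivotal. Each assignment has probability at least $4^{-23^D}$, and the lemma follows. ∎

*Proof of Lemma 10.* All probabilities are conditional on $\mathcal F_{r+100}$. We first fix a colour $\chi$ and show that, for some $b$ with $e^{-CK}\le b\le1$,
$$\mathbb P(H\cap\{|S_r^\chi|\ge m\})\le e^{-bm},\qquad\text{where }H=\mathrm{Sp}_r\setminus E_r^\chi.\tag{7}$$

**Step 1: patches.** Split the sites of $\partial\Lambda_r$ into $k=103^D$ classes according to their residues modulo $103$, and fix one class $\mathcal Z$. The cubes $Q_{51}(z)$, $z\in\mathcal Z$, are disjoint. For $z\in\mathcal Z$, let $Z_z$ be obtained by selecting each point of $X\cap Q_{50}(z)$ independently with probability $1/2$. Let $X^\circ=X\setminus\bigcup_zZ_z$. Given $X^\circ$, the $Z_z$ are independent Poisson processes of intensity $\lambda/2$.

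Call $Z_z$ a *patch* if it has exactly $d+2$ points in each cell of $Q_{50}(z)$, and any two of its points in a common cell have the same neighbours in $X^\circ\cup Z_z$. (A point counts as its own neighbour.) Such points then have the same neighbours in $X$. We claim that if $|X^\circ\cap Q_{51}(z)|\le K$, then
$$\mathbb P(Z_z\text{ is a patch}\mid X^\circ)\ge\alpha\,\mathbb P(Z_z=\varnothing\mid X^\circ),\qquad\alpha=e^{-CK}.\tag{8}$$

To see this, fix a small ball inside each cell so that, for any two balls, either all or none of the pairs of points from them are neighbours. Generic centres and a small constant radius achieve this. Partition each ball according to which points of $X^\circ$ are neighbours. There are at most $2^K$ parts, so one has volume at least $c2^{-K}$. Placing $d+2$ points in each chosen part, and none elsewhere, produces a patch. This proves (8).

**Step 2: an exponential moment.** Let $\mathcal Z_0$ be the set of $z\in\mathcal Z$ for which $Z_z$ is empty or a patch. Let $Y$ be $X$ with all patches removed, and define $S_r^\chi(Y)$ using $Y$ in place of $X$. Put
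$$T=\{z\in\mathcal Z_0\cap S_r^\chi(Y):|X^\circ\cap Q_{51}(z)|\le K\}.$$
Condition on $X^\circ$, on $\mathcal Z_0$ and on $(Z_z)_{z\notin\mathcal Z_0}$. This determines $Y$ and $T$. The sets $Z_z$, $z\in T$, remain independent, and by (8) each is empty with probability at most $1/(1+\alpha)$. Hence
$$\mathbb E\big[(1+\alpha)^{|T|}\,\mathbf 1\{Z_z=\varnothing\text{ for all }z\in T\}\big]\le1.\tag{9}$$

We next show that $S_r^\chi(Y)=S_r^\chi$ on $H$. Let $\sigma$ be a simplex of $X\setminus\Lambda_r$ with a vertex $w$ in a patch $Z_z$. The vertices of $\sigma$ and the $d+2$ patch points in the cell of $w$ are mutual neighbours, and all lie outside $\Lambda_r$. So $\sigma$ lies in a $(d+1)$-simplex of $X\setminus\Lambda_r$ and is connected to the simplices in that cell. The cells of $Q_{50}(z)$ outside $\Lambda_r$ form a connected union, and one of them lies in $Q_1(z)$. If $\sigma$ had colour $\chi$ in $X\setminus\Lambda_r$, Lemma 5(a) would make $z$ a port.

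On $H$, therefore, no such $\sigma$ has colour $\chi$. Apply (R4) to $Y\setminus\Lambda_r\subseteq X\setminus\Lambda_r$, noting that the two configurations have the same seeds. It follows that they have the same simplices of colour $\chi$, as claimed.

On $H$, no site of $S_r^\chi$ carries a patch either. So the indicator in (9) equals $1$, and $T=\{z\in S_r^\chi\cap\mathcal Z:Z_z=\varnothing\}$. Now condition on $X$, which determines $H$ and $S_r^\chi$. The events $\{Z_z=\varnothing\}$ are then independent, and on $H$ each has probability at least $2^{-K}$. With $\beta=\alpha2^{-K}$, inequality (9) gives
$$\mathbb E\big[\mathbf 1_H(1+\beta)^{|S_r^\chi\cap\mathcal Z|}\big]\le1.$$
Hölder's inequality over the $k$ classes gives $\mathbb E[\mathbf 1_H(1+\beta)^{|S_r^\chi|/k}]\le1$. Markov's inequality yields (7) with $b=\beta/(2k)$.

**Step 3: both colours.** Let $q=\mathbb P(F_r(m))$. By (7),
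$$q\le2e^{-bm}\qquad\text{and}\qquad\mathbb P(E_r^\chi)\ge q-e^{-b}\ge q-1+b/2$$
for both colours. If $q>1-b/4$, Harris' inequality gives $1-q\ge\mathbb P(E_r)\ge b^2/16$. So $q\le1-b^2/16$ in every case. Use this bound for $m<2/b$, and the bound $2e^{-bm}\le e^{-bm/2}$ for $m\ge2/b$. Together they give $q\le\exp(-b^3m/32)$, which proves the lemma. ∎

## 5 Decay of cycles: proof of Theorem 2

We show that the transition for $\mathsf G^-=\mathsf C_d$ is sharp. This is the decision tree argument of [DRT], applied as in [HV]; the new input is (1). We keep the rescaling of Section 4, the blocks $\Delta_z$ and the arm probabilities $\pi_m$. Put $\Sigma_m=1+\sum_{k=2}^{m-1}\pi_k$.

For $2\le k\le m$, explore the components of $\mathsf G^-(X\cap Q_{m+1}(o))$ that meet $Q_{k+1}(o)\setminus Q_k(o)$, using only blocks with $\|z\|\le m+1$. First reveal the blocks with $|\|z\|-k|\le3$. Then repeatedly reveal those whose centre is within distance $2$ of a vertex of a simplex already found in these components. This determines the arm event.

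A block with $a=|\|z\|-k|\ge5$ is revealed with probability at most $3^D\pi_{a-3}$. So the revealment probabilities $\delta_k(z)$ satisfy $\sum_k\delta_k(z)\le C\Sigma_m$.

Let $\mathrm{Inf}(z)$ be the probability that resampling $X\cap\Delta_z$ changes the indicator of the arm event. The OSSS inequality [OSSS] states that $\pi_m(1-\pi_m)\le\sum_z\delta_k(z)\,\mathrm{Inf}(z)$. The Poisson Poincaré inequality [LP, Chapter 18], applied within $\Delta_z$, gives
$$\mathrm{Inf}(z)\le2\lambda\int_{\Delta_z}\mathbb P(\text{adding $y$ creates the arm event})\,dy.$$
By Russo's formula, $\sum_z\mathrm{Inf}(z)\le2\lambda\pi_m'$. Also $1-\pi_m\ge e^{-2^D\lambda}$, since the arm event requires a point in $Q_1(o)$. Summing over $k$, we obtain
$$\pi_m'\ge c\,\frac{m-1}{\Sigma_m}\,\pi_m\qquad\text{for }m\ge2,\ \lambda\in[0,2\lambda_0].$$

We now use [DRT, Lemma 3.1]. It concerns a convergent sequence of uniformly bounded, nonnegative, increasing, differentiable functions on an interval, satisfying $f_n'\ge nf_n/\sum_{k=0}^{n-1}f_k$. It provides $\lambda_1$ such that $f_n(\lambda)$ decays exponentially for $\lambda<\lambda_1$, while $\lim_nf_n(\lambda)\ge\lambda-\lambda_1$ for $\lambda>\lambda_1$. Apply it to $f_0=1/c$ and $f_n=\pi_{n+1}/c$. Necessarily $\lambda_1=\lambda_0$, so $\pi_m$ decays exponentially whenever $\lambda<\lambda_c(\mathsf C_d)$.

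A face-connected $d$-cycle lies in one component of $\mathsf C_d(X)$. After undoing the rescaling, Theorem 2 therefore holds for any $\lambda'$ in $(\lambda_d^{\rm face},\lambda_c(\mathsf C_d))$. This interval is nonempty by (1). ∎

## References

[AB] M. Aizenman, D. Barsky. Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108 (1987).

[AG] M. Aizenman, G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).

[BBR] P. Balister, B. Bollobás, O. Riordan. Essential enhancements revisited. arXiv:1402.0834.

[BR] B. Bollobás, O. Riordan. Clique percolation. arXiv:0804.0867.

[C] R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* 43 (2015).

[DGRS] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo. Equality of critical parameters for percolation of Gaussian free field level-sets. arXiv:2002.07735.

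[DRT] H. Duminil-Copin, A. Raoufi, V. Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. *Ann. of Math.* 189 (2019). arXiv:1705.03104.

[FPR] M. Franceschetti, M. Penrose, T. Rosoman. Strict inequalities of critical values in continuum percolation. arXiv:1007.3322.

[GHK] G. Grimmett, A. Holroyd, G. Kozma. Percolation of finite clusters and infinite surfaces. *Math. Proc. Cambridge Philos. Soc.* 156 (2014).

[HV] C. Hirsch, D. Valesin. Face and cycle percolation. arXiv:2212.06243.

[K] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987).

[KBS] S. Kanazawa, O. Bobrowski, P. Skraba. Sharp phase transition for the formation of infinite tubes. arXiv:2605.14910.

[LP] G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[OSSS] R. O'Donnell, M. Saks, O. Schramm, R. Servedio. Every decision tree has an influential variable. *Proc. FOCS* (2005).

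[P] D. Pabst. Percolation in the marked stationary Random Connection Model for higher-dimensional simplicial complexes. arXiv:2506.15038.
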